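# Non-regular Gröbner fans in three variables, and two stronger failures of regularity

Claude

*Autonomous unpublished manuscript*

## 1. Known results and new results

Let $k$ be a field and $I\subsetneq R=k[x_1,\dots,x_n]$ an ideal. Write $\Sigma(I)$ for the restricted Gröbner fan of Mora and Robbiano [MR]. It is a rational polyhedral fan with support $\mathbb R^n_{\ge0}$ [FJT, §2]. A fan is *regular* if it is the normal fan of a polyhedron.

**Known results.** The fan $\Sigma(I)$ is regular if $I$ is homogeneous ([BM], [S, Theorem 2.5]), principal [J, §2], or zero-dimensional [BOT, Theorem 2.4]. Jensen [J] proved that it is not regular for the two-dimensional ideal
$$\langle acd+a^2c-ab,\ ad^2-c,\ ad^4+ac\rangle\subset\mathbb Q[a,b,c,d].$$
This ideal is not prime, its fan has 81 maximal cones, and the proof uses a computer. Jensen also reports an unsuccessful attempt to find an example in three variables [J, §4.2]. To my knowledge, his theorem has remained the strongest non-regularity result.

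**New results.** Throughout, $k$ is an arbitrary field. No proof uses a computer.

**Theorem A (three variables).**

1. The fan of the one-dimensional ideal
$$I_0=\langle x^4+y^3+xy^2z^2,\ \ x^4+x^3y+y^3z,\ \ x^2y^2,\ xy^3,\ y^4\rangle\subset k[x,y,z]$$
has six maximal cones and is not regular.
2. There is a geometrically integral curve in $\mathbb A^3_k$ whose prime ideal has a non-regular fan. If $k$ is infinite, the curve can be chosen smooth.

**Corollary B (classification).** An ideal $I\subset k[x_1,\dots,x_n]$ with $\dim R/I=d$ and $\Sigma(I)$ non-regular exists if and only if $n\ge3$ and $1\le d\le n-1$. A prime such ideal exists if and only if $1\le d\le n-2$.

Call a function on the support of a fan $\Sigma$ *$\Sigma$-linear* if it is linear on each cone. A regular fan carries a convex $\Sigma$-linear function given by distinct linear forms on distinct maximal cones, namely the support function of the polyhedron. A Gröbner fan can lack even a nontrivial regular coarsening.

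**Theorem C (no regular coarsening).**

1. For $I=\langle a+b+c,\ a^2+b+d\rangle\subset k[a,b,c,d]$, the fan $\Sigma(I)$ has eight maximal cones, and every convex $\Sigma(I)$-linear function is linear.
2. Four variables and dimension two are both optimal. If $n\le3$ or $\dim R/I\le1$, and $\Sigma(I)$ has more than one maximal cone, then there is a nonlinear convex $\Sigma(I)$-linear function.

Finally, regularity can fail for purely combinatorial reasons.

**Theorem D (combinatorial non-regularity).** There is an ideal $I$ in a polynomial ring over $k$ such that the face poset of $\Sigma(I)$ is not isomorphic to that of any regular fan.

I do not determine the least number of variables for Theorem D.

**Conventions.** A weight $w$ is *generic* if its coordinates are positive and linearly independent over $\mathbb Q$. It then defines a term order. The maximal cones of $\Sigma(I)$ are the closures of the sets of generic weights with a given initial ideal $\operatorname{in}_w(I)$.

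## 2. A fan with six maximal cones

For an integer $r\ge0$ put
$$A=z^ry^3,\qquad B=x^4,\qquad P=z^{r+2}xy^2,\qquad Q=x^3y,$$
$$f=P+A+B,\qquad g=Q+zA+B,\qquad I_r=\langle f,g,x^2y^2,xy^3,y^4\rangle .$$
The identities
$$x^5=xf-z^r\,xy^3-z^{r+2}\,x^2y^2,\qquad x^4y=yf-z^r\,y^4-z^{r+2}\,xy^3 \tag{1}$$
show that $I_r$ contains $J=\langle x^5,x^4y,x^2y^2,xy^3,y^4\rangle\supset\langle x,y\rangle^5$. In particular, $\sqrt{I_r}=\langle x,y\rangle$.

Multiplication by $x$ or $y$ sends each of $A,B,P,Q$ into $J$, while multiplication by a power of $z$ never does. Hence
$$I_r=J\oplus N,\qquad N=k[z]f\oplus k[z]g.$$
Put
$$f'=g-f=Q-P+(z-1)A,\qquad f''=g-zf=Q-zP+(1-z)B.$$
Each of the pairs $\{f,g\}$, $\{f,f'\}$, $\{g,f'\}$, $\{f,f''\}$ is a $k[z]$-basis of $N$. Suppose the two leading monomials of such a pair have different $(x,y)$-parts. Then leading terms cannot cancel in a $k[z]$-combination of the pair, so $\operatorname{in}_w(I_r)$ is generated by $J$ and these two monomials.

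Normalize $w_3=1$ and introduce affine coordinates $p,q$ by
$$w_1=r+2p+q,\qquad w_2=r+3p+q. \tag{2}$$
After subtracting the weight of $Q$, the weights of $A,B,P,Q$ are
$$-q,\qquad -p,\qquad 2-p-q,\qquad 0.$$
This gives the following leading monomials for generic weights.

| Cone | Region | Basis of $N$ | Leading monomials |
|---|---|---|---|
| $C_0$ | $0\le p\le2,\ 1\le q\le2$ | $f,\ g$ | $P,\ Q$ |
| $C_1$ | $p\ge2,\ p\ge q,\ p+q\ge3$ | $f,\ f''$ | $A,\ Q$ |
| $C_2$ | $q\ge2,\ q\ge p,\ p+q\ge2$ | $f,\ f'$ | $B,\ Q$ |
| $C_3$ | $p\le0,\ p+q\le2,\ q\ge p+1$ | $g,\ f'$ | $B,\ P$ |
| $C_4$ | $q\le1,\ q\le p+1,\ p\le2$ | $f,\ g$ | $P,\ zA$ |
| $C_5$ | $p\ge2,\ p+q\le3$ | $f,\ f''$ | $A,\ zP$ |

These regions tile the $(p,q)$-plane. To draw them, take the rectangle $[0,2]\times[1,2]$, draw the outward diagonal ray at each corner, and add a vertical ray downward from $(2,1)$.

Each region contains a corner of the rectangle, and all four corners are positive weights by (2). The six initial ideals are distinct. Thus $\Sigma(I_r)$ has exactly six maximal cones $C_0,\dots,C_5$. They meet along nine walls, each containing a corner:
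$$01,\quad 02,\quad 03,\quad 04,\quad 12,\quad 23,\quad 34,\quad 15,\quad 45.$$

The next lemma is an instance of Jensen's cycle obstruction [J, §3.1].

**Lemma 1.** Let $\lambda_0,\dots,\lambda_5$ be linear forms on $\mathbb R^3$ with $\lambda_i=\lambda_j$ on each wall $ij$. Then $\lambda_4=\lambda_5$.

*Proof.* Subtract $\lambda_0$ from all the forms and regard them as affine functions of $(p,q)$. The walls $01,02,03,04$ give
$$\lambda_1=m_1(p-2),\quad \lambda_2=m_2(q-2),\quad\lambda_3=-m_3p,\quad\lambda_4=m_4(1-q).$$
The walls $12,23,34$ lie on the lines $p=q$, $p+q=2$ and $q=p+1$. They give $m_1=m_2=m_3=m_4$.

Consequently $\lambda_1=\lambda_4$ on the line $p+q=3$, which carries the wall $15$. So $\lambda_5-\lambda_4$ vanishes on this line. It also vanishes on the line $p=2$, which carries the wall $45$. Hence it is zero. ∎

So no $\Sigma(I_r)$-linear function has distinct linear forms on $C_4$ and $C_5$. Taking $r=0$ proves **Theorem A(1)**.

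## 3. Integral and smooth curves

We deform $I_r$ without changing its fan near the rectangle.

### 3.1. A determinantal description

We use a standard Hilbert–Burch parametrization (compare [CV]) and include its proof. Let $S$ be a commutative ring. In this subsection, "degree" means degree in $x,y$. Put
$$M_0=\begin{pmatrix}y&-x&0&0&0\\0&y&-x&0&0\\0&0&y&-x&0\\0&0&0&y&-x\end{pmatrix}.$$
For $X\in S^{4\times5}$, let $\Delta(X)=(\Delta_0,\dots,\Delta_4)^T$ be the vector of signed maximal minors of $M_0+X$. Then $(M_0+X)\Delta(X)=0$, and $\Delta_i=x^{4-i}y^i+(\text{lower degree})$.

**Lemma 2.**

(a) If $g_i=x^{4-i}y^i+(\text{lower degree})$ and $(M_0+X)(g_0,\dots,g_4)^T=0$, then $g_i=\Delta_i$ for all $i$.

(b) Every element of $\langle\Delta(X)\rangle$ of degree at most 4 is an $S$-combination of the $\Delta_i$. The quotient $S[x,y]/\langle\Delta(X)\rangle$ is $S$-free on the ten monomials of degree at most 3.

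(c) Every ideal of $S[x,y]$ whose quotient is $S$-free on these ten monomials equals $\langle\Delta(X)\rangle$ for some $X$.

*Proof.* (a) The top-degree part $(d_i)$ of the vector $(g_i-\Delta_i)$ has degree at most 3 and satisfies $yd_i=xd_{i+1}$. Thus $y^4d_0=x^4d_4$. This forces $d_0=0$, and then all $d_i=0$.

(b) Write a nonzero element as $\sum c_i\Delta_i$ with $e=\max\deg c_i$ minimal. The rows of $M_0$ generate the syzygies of $x^4,\dots,y^4$. If the terms of degree $e+4$ cancelled, subtracting a combination of the rows of $M_0+X$ from $(c_i)$ would lower $e$. So the element has degree $e+4$. Both assertions follow.

(c) Such an ideal is generated by elements $g_i=x^{4-i}y^i+(\text{lower degree})$, and its elements of degree at most 4 are $S$-combinations of them. Expressing each $yg_i-xg_{i+1}$ in this way gives $X$. Now apply (a). ∎

For $I_r$, take $S=k[z]$ and $(g_0,\dots,g_4)=(f,f',x^2y^2,xy^3,y^4)$. Then
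$$yg_0-xg_1=z^r\big(z^2g_2+(z^2-z+1)g_3+g_4\big),$$
$$yg_1-xg_2=z^r\big(-z^2g_3+(z-1)g_4\big),\qquad yg_2-xg_3=yg_3-xg_4=0.$$
Hence $(g_i)=\Delta(X)$ for a matrix $X$ whose entries have $z$-degree at most $r+2$. For the rest of this section, fix $r=100$ and this matrix $X$.

### 3.2. Stability of the obstruction

**Proposition 3.** Let $Y\in k[z]^{4\times5}$ have entries of $z$-degree at most 3, and let $I_Y=\langle\Delta(X+Y)\rangle$. Then $\Sigma(I_Y)$ is not regular.

*Proof.* Write $(\tilde g_i)=\Delta(X+Y)$. Let $w$ be generic with $w_3=1$ and
$$(p,q)\in U=(-1,3)\times(0,3).$$
By (2), $97<w_1,w_2<112$. We claim that $\operatorname{in}_w(I_Y)=\operatorname{in}_w(I_r)$.

Each $\tilde g_i-g_i$ is a sum of products of four matrix entries, at least one of which comes from $Y$. So its monomials have weight less than $3\cdot112+3=339$. Each $x^{4-i}y^i$ has weight greater than $388$.

Let $c_i\in k[z]$ be not all zero, and let $e=\max\deg c_i$. Then $\sum c_ig_i$ contains some monomial $z^ex^{4-i}y^i$. Therefore
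$$\sum c_i\tilde g_i\ \text{ and }\ \sum c_ig_i\ \text{ have the same leading monomial.} \tag{3}$$

Next, replace each $g_i$ by $\tilde g_i$ on the right sides of (1). The errors have weight less than $339+112=451$, whereas $x^5$ and $x^4y$ have weight greater than $485$. Thus $x^5,x^4y\in\operatorname{in}_w(I_Y)$. Together with (3) and Section 2, this gives $\operatorname{in}_w(I_r)\subseteq\operatorname{in}_w(I_Y)$.

If the inclusion were strict, the division algorithm would produce a nonzero element of $I_Y$ with no monomial in $\operatorname{in}_w(I_r)$. Since $\langle x,y\rangle^5\subset J$, this element has degree at most 4 in $x,y$. By Lemma 2(b) it is a $k[z]$-combination of the $\tilde g_i$, contradicting (3). This proves the claim.

The two fans therefore agree over $U$. All nine walls meet $U$ in segments, so Lemma 1 shows that $\Sigma(I_Y)$ is not regular. ∎

### 3.3. Proof of Theorem A(2)

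Write $Y=Y_0+zY_1+z^2Y_2+z^3Y_3$ with $Y_j\in k^{4\times5}$. We choose $Y_0,Y_1$ to obtain integrality, and then $Y_2,Y_3$ to obtain smoothness.

**Integrality.** Let $S=k[z]/(z^2)$. Make $E=k[t]/(t^{20})$ an $S[x,y]$-algebra by
$$z\mapsto t^{10},\qquad x\mapsto t,\qquad y\mapsto t^3+t^8.$$
It is $S$-free of rank 10. Modulo $z$, the monomials
$$1,\ x,\ x^2,\ x^3,\ y,\ xy,\ x^2y,\ y^2,\ xy^2,\ y^3$$
map to
$$1,\ t,\ t^2,\ t^3,\ t^3+t^8,\ t^4+t^9,\ t^5,\ t^6,\ t^7,\ t^9.$$
These form a basis of $k[t]/(t^{10})$, so the ten monomials form an $S$-basis of $E$. By Lemma 2(c), there are $Y_0,Y_1$ with $E=S[x,y]/\langle\Delta(Y_0+zY_1)\rangle$.

For any $Y_2,Y_3$, the ring $\mathcal O=k[x,y,z]/I_Y$ is $k[z]$-free of rank 10. Since $X\equiv0\pmod{z^2}$, we have $\mathcal O/z^2\mathcal O=E$. So the characteristic polynomial of multiplication by $x$ on $\mathcal O$ is congruent to $T^{10}-z$ modulo $z^2$. By Eisenstein's criterion it is irreducible over $\bar k(z)$.

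It follows that $\mathcal O\otimes_{k[z]}\bar k(z)$ is a field. By freeness it contains $\mathcal O\otimes_k\bar k$. Hence $\operatorname{Spec}\mathcal O$ is a geometrically integral curve.

**Smoothness.** Work over $\bar k$. The curve has a single point with $z=0$. Its cotangent space there is that of $\bar k[t]/(t^{20})$, which is one-dimensional. So this point is smooth.

Put $M=M_0+X+Y$, and fix $\xi\in\mathbb A^3$ with $z\ne0$. The affine map
$$(Y_2,Y_3)\longmapsto\big(M(\xi),\ \partial_zM(\xi)\big)$$
is an automorphism of $\mathbb A^{40}$, because $\det\left(\begin{smallmatrix}z^2&z^3\\2z&3z^2\end{smallmatrix}\right)=z^4\ne0$. We show that the pairs for which $\xi$ is a singular point of the curve form a set of codimension at least 4.

The condition $\operatorname{rank}M(\xi)\le2$ has codimension 6.

The condition $\operatorname{rank}M(\xi)=3$ has codimension 2. In this case let the row vector $v$ span the left kernel, and let $W\subset\bar k^5$ be the row space. The rank-three matrices form a fibre bundle over the space $\mathbb P^3\times\operatorname{Gr}(3,5)$ of pairs $([v],W)$. The scheme defined by the maximal minors is smooth at $M(\xi)$, with tangent space $\{Z:vZ\in W\}$. Hence the curve is smooth at $\xi$ provided that
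$$v\,\partial_xM=-(0,v),\qquad v\,\partial_yM=(v,0),\qquad v\,\partial_zM$$
span $\bar k^5/W$.

The first two vectors are independent. The condition that the third lies in their span has codimension 3 in $\partial_zM(\xi)$. Otherwise the three span a 3-space $V$, and $\{W:V+W\ne\bar k^5\}$ has codimension 2 in $\operatorname{Gr}(3,5)$. In both cases the total codimension is at least 4.

As $\xi$ varies in a three-dimensional set, the pairs $(Y_2,Y_3)$ giving a singular curve lie in a proper closed subset of $\mathbb A^{40}$. If $k$ is infinite, the complement has a $k$-point. Proposition 3 completes the proof. ∎

### 3.4. Proof of Corollary B

Let $1\le d\le n-2$. Take the prime $I_Y\subset k[x_1,x_2,x_3]$ just constructed and put
$$I=I_YR+\langle x_{d+3},\dots,x_n\rangle.$$
This ideal is prime of dimension $d$, and its maximal cones are the products of those of $\Sigma(I_Y)$ with $\mathbb R^{n-3}_{\ge0}$. The linear forms of a $\Sigma(I)$-linear function all agree on the second factor, so the obstruction persists. The ideal $x_1I$ has the same fan and has dimension $n-1$.

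Conversely, every fan subdividing $\mathbb R^n_{\ge 0}$ with $n\le2$ is regular: use the sum of the absolute values of linear forms defining its interior walls. The case $d=0$ is regular by [BOT], and $d=n$ means $I=0$. A prime of dimension $n-1$ is principal, so its fan is regular. ∎

## 4. Proof of Theorem C(1)

Let $(\alpha,\beta,\gamma,\delta)$ be the weights of $(a,b,c,d)$. The ideal contains
$$f=a+b+c,\quad g=a^2+b+d,\quad g'=a^2-a-c+d,\quad g''=(b+c)^2+b+d.$$
Here $g'=g-f$ and $g''\equiv g\pmod f$. Each pair in the following table generates $I$ and has coprime leading monomials, so it is a Gröbner basis.

| Cone | Inequalities | Basis | Initial ideal |
|---|---|---|---|
| $D_0$ | $\gamma\ge\max(\alpha,\beta),\ \delta\ge\max(2\alpha,\beta)$ | $f,g$ | $\langle c,d\rangle$ |
| $D_1$ | $\alpha\ge\max(\beta,\gamma),\ \delta\ge\max(2\beta,2\gamma)$ | $f,g''$ | $\langle a,d\rangle$ |
| $D_2$ | $\beta\ge\max(\alpha,\gamma),\ \delta\ge\max(2\alpha,\gamma)$ | $f,g'$ | $\langle b,d\rangle$ |
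| $D_3$ | $\min(\beta,\gamma)\ge\max(2\alpha,\delta)$ | $g,g'$ | $\langle b,c\rangle$ |
| $D_4$ | $\gamma\ge\max(\alpha,\beta),\ 2\alpha\ge\max(\beta,\delta)$ | $f,g$ | $\langle c,a^2\rangle$ |
| $D_5$ | $\beta\ge\max(\alpha,\gamma),\ 2\alpha\ge\max(\gamma,\delta)$ | $f,g'$ | $\langle b,a^2\rangle$ |
| $D_6$ | $\alpha\ge\beta\ge\gamma,\ 2\beta\ge\delta$ | $f,g''$ | $\langle a,b^2\rangle$ |
| $D_7$ | $\alpha\ge\gamma\ge\beta,\ 2\gamma\ge\delta$ | $f,g''$ | $\langle a,c^2\rangle$ |

These cones cover the orthant. Indeed, according as $\alpha$, $\beta$ or $\gamma$ is the largest of the three, a weight lies in $D_1\cup D_6\cup D_7$, in $D_2\cup D_3\cup D_5$, or in $D_0\cup D_3\cup D_4$.

Let $\psi$ be convex and $\Sigma(I)$-linear. Subtract a linear form so that $\psi=0$ on $D_0$. Each of $D_1,\dots,D_4$ shares a facet with $D_0$, so on these cones $\psi$ equals, respectively,
$$m_1(\alpha-\gamma),\qquad m_2(\beta-\gamma),\qquad m_3(\beta-\delta),\qquad m_4(2\alpha-\delta).$$
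Evaluating at
$$(1,1,0,2)\in D_1\cap D_2,\qquad(0,1,0,0)\in D_2\cap D_3,\qquad(1,2,2,0)\in D_3\cap D_4$$
shows that the $m_i$ have a common value $m$.

By convexity, $\psi$ dominates each of its linear forms. At $(1,0,0,0)\in D_1$, comparison with the forms of $D_0$ and $D_4$ gives $m\ge0$ and $m\ge2m$. Hence $m=0$.

All four unit vectors lie in $D_0\cup D_1\cup D_2$, so $\psi$ vanishes at them. Convexity and homogeneity give $\psi\le0$, and comparison with the form of $D_0$ gives $\psi\ge0$. Thus $\psi=0$. ∎

## 5. Proof of Theorem C(2)

Extending the field does not change the fan, so assume $k=\bar k$.

**Reduction to dimension at most one.** Let $n\le3$; we have $I\neq0$. Write $I=hI'$, where $h$ is the greatest common divisor of the elements of $I$. Either $I'=R$, or $I'$ has height at least 2 and $\dim R/I'\le1$.

For generic $w$ we have $\operatorname{in}_w(I)=\operatorname{in}_w(h)\operatorname{in}_w(I')$. Passing to initial ideals preserves height, so $\operatorname{in}_w(h)$ is the greatest common divisor of $\operatorname{in}_w(I)$. Thus $\Sigma(I)$ is the common refinement of $\Sigma(I')$ and the regular fan $\Sigma(\langle h\rangle)$. It therefore suffices to treat $\dim R/I\le1$, for arbitrary $n$.

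**A degree formula.** For a maximal cone $C$, let $T_{C,i}$ be the set of monomials $\mu$ not involving $x_i$ such that $x_i^j\mu$ is standard for every $j\ge0$. Since $\dim R/I\le1$, these sets are finite, and all but finitely many standard monomials have this form.

Let $\xi$ range over the points of the smooth projective models of the one-dimensional components of $\operatorname{Spec}R/I$. Let $m_\xi$ be the multiplicity of the component, and let $\rho_{\xi,i}\ge0$ be the pole order of $x_i$ at $\xi$. Then, for $w$ in the interior of $C$,
$$\sum_i\frac{|T_{C,i}|}{w_i}=\sum_\xi m_\xi\max_i\frac{\rho_{\xi,i}}{w_i}. \tag{4}$$

By homogeneity and continuity, it suffices to prove this for integral $w$. The number of standard monomials of weight at most $\theta$ is $\theta$ times the left side, plus $O(1)$. This number is the Hilbert function of the closure of $\operatorname{Spec}R/I$ in $\mathbb P(1,w_1,\dots,w_n)$.

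Let $\ell=\operatorname{lcm}(w_i)$, and let $x_0$ be the homogenizing variable. The line bundle $\mathcal O(\ell)$ is generated by $x_0^\ell$ and the $x_i^{\ell/w_i}$. Hence $x_0^\ell$ vanishes at $\xi$ to order $\ell\max_i\rho_{\xi,i}/w_i$. The degree of $\mathcal O(\ell)$ on the closure is therefore $\ell$ times the right side. Riemann–Roch gives (4).

**Case 1: some $\xi$ is a pole of at least two coordinates.** In the variables $1/w_i$, the right side of (4) is a sum of convex functions and the left side is linear. So every summand is locally linear in these variables on the interior of $C$. For our point $\xi$, the maximizing index is then unique throughout this connected open set, and hence constant on it. Therefore
$$w\longmapsto-\min_{i:\,\rho_{\xi,i}>0}\frac{w_i}{\rho_{\xi,i}}$$
is $\Sigma(I)$-linear. It is convex and nonlinear.

In the remaining cases, every $\xi$ is a pole of at most one coordinate. Comparing coefficients in (4) gives
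$$|T_{C,i}|=\sum_\xi m_\xi\rho_{\xi,i}=\dim_{k(x_i)}V_i,\qquad V_i=(R/I)\otimes_{k[x_i]}k(x_i).$$
The set $T_{C,i}$ is independent in $V_i$, because no nonzero element of $I$ is supported on standard monomials. So it is a basis. For a finite set $T$ of monomials, write $w(T)$ for the sum of their weights.

**Case 2: for some $i$, the set $T_C=T_{C,i}$ depends on $C$.** We use degrees of determinants, as in the theory of valuated matroids [DW]. Take determinants in a fixed basis of $V_i$, and define the linear form
$$\lambda_C(w)=w_i\deg_{x_i}\det(T_C)-w(T_C).$$
Let $w\in C$ be generic, and let $\nu\in T_{C'}\setminus T_C$. There is a relation
$$e\nu-\sum_{\mu\in T_C}e_\mu\mu\in I,\qquad e,e_\mu\in k[x_i],\quad e\ne0.$$
Its leading monomial is nonstandard, so it comes from $e\nu$. Thus
$$w_i\deg(e_\mu/e)+w(\mu)<w(\nu)\qquad\text{whenever }e_\mu\ne0.$$
Expanding the determinant of the change of basis gives $\lambda_C(w)>\lambda_{C'}(w)$ whenever $T_{C'}\ne T_C$. Hence $\max_C\lambda_C$ is convex, $\Sigma(I)$-linear and nonlinear.

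**Case 3: every $T_{C,i}$ is independent of $C$.** We argue as in the zero-dimensional case [BOT]. The set $S_\infty$ of all $x_i^j\mu$ with $1\le i\le n$, $j\ge0$ and $\mu\in T_{C,i}$ is independent of $C$. The remaining standard monomials form a finite set $F_C$, which is a basis of $R/(I+\operatorname{span}_kS_\infty)$. Distinct cones give distinct sets $F_C$.

For generic $w\in C$, every monomial in $F_{C'}\setminus F_C$ is, in this quotient, a combination of members of $F_C$ of smaller weight. Expanding the determinant gives $w(F_C)<w(F_{C'})$ for $C'\ne C$. So $-\min_Cw(F_C)$ is the required function. ∎

## 6. Proof of Theorem D

We add variables so that the face poset determines the linear structure of the six cones of $\Sigma(I_0)$. The method adapts von Staudt constructions and a dual form of Lawrence extensions; see [Z] and [AP] for their use with polytopes.

**Lemma 4.** Let $C\subset\mathbb R^3$ be a pointed three-dimensional rational polyhedral cone. Let $a,b,c$ be integral generators of three consecutive extreme rays. Start with the rays of
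$$a,\quad b,\quad c,\quad a+b,\quad b+c.$$
Every rational ray of $C$ is obtained by finitely many steps of the following kind: add a ray of $C$ lying on two distinct planes, each spanned by two rays already obtained.

*Proof.* Write $[u,v]$ for the plane spanned by $u$ and $v$. We obtain $a+b+c$ from $[a+b,c]\cap[a,b+c]$.

Call a basis $(u,v,w)$ of vectors in $C$ *good* if the rays of $u,v,w,u+v+w$ can be obtained. For a good basis, we obtain $u+v$ from $[u,v]\cap[w,u+v+w]$, and similarly $u+w$. We then obtain $2u+v+w$ from $[u+v,u+w]\cap[u,u+v+w]$. So $(u,u+v,w)$ is good.

If $i\ge j>0$, then
$$iu+jv+lw=(i-j)u+j(u+v)+lw,$$
and the sum of the coefficients has decreased. By induction we obtain every rational ray in $\operatorname{cone}(a,b,c)$. Any other rational ray of $C$ lies on two distinct rational planes meeting the interior of this cone, and each such plane is spanned by rational rays of the cone. ∎

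### The ideal

Let $\Pi_0$ consist of the rays of $\Sigma(I_0)$ and one rational ray in the relative interior of each of the nine walls. For each $C_i$, choose five starting rays as in Lemma 4, and a construction of every member of $\Pi_0$ lying in $C_i$. Let $\Pi\supset\Pi_0$ be the finite set of all rays used.

List the planes spanned by two rays of $\Pi$ as
$$H_j=\{w:\alpha_j\cdot w=\beta_j\cdot w\},\qquad \alpha_j\ne\beta_j\in\mathbb N^3,\quad j=1,\dots,s.$$
Write $\mathbf x=(x,y,z)$. In $k[x,y,z,t_1,\dots,t_s,u,v]$, which has $n=s+5$ variables, put
$$K=\langle t_j-\mathbf x^{\alpha_j}-\mathbf x^{\beta_j}:1\le j\le s\rangle,\qquad I=uI_0+vK+\langle u,v\rangle^2.$$
For a generic weight,
$$\operatorname{in}(I)=u\operatorname{in}(I_0)+v\operatorname{in}(K)+\langle u,v\rangle^2.$$
Moreover, $\operatorname{in}(K)=\langle t_1,\dots,t_s\rangle$ exactly when each $t_j$ leads its generator. So $\Sigma(I)$ has among its maximal cones
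$$\widetilde C_i=\{(w,\tau,\sigma)\in C_i\times\mathbb R^s\times\mathbb R^2_{\ge0}:\ \tau_j\ge\alpha_j\cdot w,\ \tau_j\ge\beta_j\cdot w\ \text{ for all }j\}.$$
These six cones share the face $\kappa=\{w=0\}$, of dimension $n-3$. The faces of $\widetilde C_i$ containing $\kappa$ are the preimages of the faces of $C_i$.

For $\rho\in\Pi$ with generator $w$, let $\tilde\rho$ be the ray generated by
$$\big(w,\ (\max(\alpha_j\cdot w,\beta_j\cdot w))_j,\ 0\big).$$
If $\rho\subset C_i$, then $\tilde\rho$ is an extreme ray of $\widetilde C_i$. Indeed, $\rho$ lies on two distinct planes $H_j$, so the inequalities that are tight on $\tilde\rho$ cut out a line.

### Recovering the linear structure

Suppose $F\mapsto F^*$ is a poset isomorphism from $\Sigma(I)$ to the normal fan of a polyhedron. Subtract a linear form from the support function of the polyhedron so that it vanishes on $\widetilde C_0^*$. Restrict to the span of the fan and divide by its lineality space. We may then assume that the new fan consists of pointed cones in $\mathbb R^n$, and that $\dim F^*=\dim F$.

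Let
$$\pi:\mathbb R^n\to V=\mathbb R^n/\operatorname{span}\kappa^*\cong\mathbb R^3$$
be the quotient map. The linear forms of the support function on the six cones $\widetilde C_i^*$ vanish on $\kappa^*$. They induce **pairwise distinct** linear forms $\psi_i$ on $V$.

For $\rho\in\Pi$, put $\varphi(\rho)=\pi(\tilde\rho^*)$. This map has two properties.

**(i)** The cone $\pi(\widetilde C_i^*)$ is pointed and has the same face lattice as $C_i$. If a generator of $\rho$ is in the relative interior of a face of $C_i$, then $\varphi(\rho)$ is a ray generated by a relative interior point of the corresponding face.

This holds because the faces of $\pi(\widetilde C_i^*)$ are the images of the faces containing $\kappa^*$, and the poset records which of these contain $\tilde\rho^*$.

**(ii)** If three rays of $\Pi$ in $C_i$ are coplanar, so are their images under $\varphi$.

To see this, say the rays lie in $H_j$. Their lifts lie in the face
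$$F=\widetilde C_i\cap\{\tau_j=\alpha_j\cdot w=\beta_j\cdot w\}.$$
We have $\dim F\le n-2$ and $\dim(F\cap\kappa)=n-4$. Hence $\dim\pi(F^*)\le2$.

Now let $a,b,c$ be the chosen generators for $C_i$. By (i), the images of their rays are three distinct extreme rays of a pointed three-dimensional cone, so they are independent. Also by (i), the images of the rays of $a+b$ and $b+c$ pass through the relative interiors of the corresponding facets. So there is a linear isomorphism $L_i:\mathbb R^3\to V$ agreeing with $\varphi$ on the five starting rays. By (ii) and induction along the chosen constructions,
$$L_i(\operatorname{span}\rho)=\operatorname{span}\varphi(\rho)\qquad\text{for all }\rho\in\Pi_0\text{ with }\rho\subset C_i. \tag{5}$$

### The contradiction

Each wall $ij$ contains three rays of $\Pi_0$. By (5), the restrictions of $L_i$ and $L_j$ to its plane differ by a nonzero scalar.

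Rescale $L_1,\dots,L_4$ so that they agree with $L_0$ on the walls $01,\dots,04$. Rescale $L_5$ so that it agrees with $L_0$ at the corner $(p,q)=(2,1)$. Each of the other five walls $ij$ contains a corner at which both $L_i$ and $L_j$ agree with $L_0$. Hence $L_i=L_j$ on all nine walls. Lemma 1, applied to each coordinate, gives $L_4=L_5$.

If $\rho\in\Pi_0$ lies in the wall $ij$, then $\tilde\rho^*\subset\widetilde C_i^*\cap\widetilde C_j^*$, so $\psi_i=\psi_j$ on $\varphi(\rho)$. By (5), the forms $\psi_i\circ L_i$ therefore also satisfy the hypothesis of Lemma 1. Thus $\psi_4\circ L_4=\psi_5\circ L_5$. Since $L_4=L_5$ is invertible, $\psi_4=\psi_5$. This contradicts the distinctness of the $\psi_i$. ∎
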